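\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\FN}[1]{[\![#1]\!]}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\newtheorem{definition}{Definition}[section]
\newtheorem{claim}[definition]{Claim}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
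\newtheorem{example}[definition]{Example}

\begin{document}

\title{The classification of universal derived brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uchino's higher derived brackets turn a formal deformation of the
differential of a dg Leibniz algebra into a strong homotopy (sh) Leibniz
algebra. We prove the converse. Consider formulas built from a Leibniz or
Lie bracket and from a dg Lie algebra of derivations without cohomology in
negative degrees. Every system of such formulas which always gives an sh
Leibniz structure on the shifted complex is isomorphic to the derived
brackets of a deformation. This deformation is unique up to gauge
equivalence and change of parameter. The hypothesis on negative degrees
cannot be omitted.
\end{abstract}

\section{Introduction}

Let $(V,\delta_0,\{,\})$ be a dg Leibniz algebra, that is, a complex with a
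bracket for which $\delta_0$ and all the maps $\{x,-\}$ are derivations.
A square-zero derivation $\delta$ of degree $1$ gives a {\em derived
bracket} $\pm\{\delta x,y\}$, which makes the shifted space $sV$ a Leibniz
algebra (Kosmann-Schwarzbach \cite{K}). Uchino found the homotopy version
of this fact. If $\delta_t=\delta_0+t\delta_1+t^2\delta_2+\cdots$ is a
square-zero derivation of $V[[t]]$, then the operations
\begin{equation}\label{intro}
l_n(x_1,\dots,x_n)=\pm\{\dots\{\{\delta_{n-1}x_1,x_2\},x_3\},\dots,x_n\}
\end{equation}
form an sh Leibniz structure on $sV$, and gauge equivalent deformations give
isomorphic structures \cite[Theorem 3.4, Proposition 5.1]{U1}.

Several related constructions are known. Voronov \cite{V} and Bandiera
\cite{B} obtain sh Lie algebras with the help of a projector, and Cattaneo
and Sch\"atz \cite{CS} proved gauge invariance for Voronov's brackets.
Sh Leibniz algebras also arise from dg derivations (Chen, Liu and Xiang
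\cite{CLX}) and from homotopy embedding tensors (Sheng, Tang and Zhu
\cite{STZ}). Two results are closer to our subject. Uchino \cite{U2} showed
that, for Lie algebras, the brackets (\ref{intro}) generate the operad of
operations of weight zero and satisfy only the sh Leibniz relations. Markl
\cite{M} classified the natural sh Lie and sh associative structures on a
commutative or associative algebra with a square-zero operator; they are all
isomorphic to the trivial one. We follow Markl's way of posing the problem,
but for brackets the answer is quite different.

We fix a graded Lie algebra $\fk$ containing $\delta_0$ and consider the
Leibniz algebras, or only the Lie algebras, on which $\fk$ acts by
derivations. A structure is {\em universal} if it is given on all of them by
the same formulas in the bracket and in $\fk$. No shape or homogeneity is
imposed on these formulas. Uchino's results define a map
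$$
\frac{\{\text{deformations of $\delta_0$ in $\fk$}\}}
{\text{gauge equivalence}}
\longrightarrow
\frac{\{\text{universal sh Leibniz structures with $l_1=\delta_0$}\}}
{\text{universal isomorphism}}.
$$
Our main result, Theorem \ref{main}, determines its fibres and its image.
{\em The fibres are exactly the orbits under changes of the parameter $t$,
and the map is onto if $(\fk,[\delta_0,-])$ has no cohomology in negative
degrees.} The hypothesis holds for the Lie algebras generated by the data of
\cite{U1}, which have degrees $0$ and $1$. For $\delta_0=0$ it is also
necessary, as soon as a nonzero deformation exists (Proposition
\ref{sharp}). As applications we list all derived bracket constructions for
deformations over an arbitrary complete Noetherian local base, and we show
that no nontrivial one is skewsymmetric.

The proof regards multilinear operations as vector fields on a space of
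paths, by means of Chen's iterated integrals \cite{C}. The brackets
(\ref{intro}) then come from the powers of a single Nijenhuis operator,
$\R\xi=\{\int\xi,x\}$. The calculus of such operators is classical
\cite{FN,F}, and vector fields of this kind are familiar as the hidden
symmetries of the principal chiral model (see \cite{LPPS}). The new point is
Lemma \ref{key}: up to scalars, the powers of $\R$ are the only homogeneous
universal Nijenhuis operators of positive weight, and they are rigid.

\section{Preliminaries}

\subsection{Notation and assumptions}

We work over a field $\K$ of characteristic zero, with $\mathbb Z$-gradings
and the Koszul sign rule. Two cases are treated in parallel. In the
{\em Leibniz case}, ``algebra'' means left Leibniz algebra and $\cP$ is the
Leibniz operad. In the {\em Lie case}, it means Lie algebra and $\cP$ is the
Lie operad. The image of an element or of a formula in the Lie quotient
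$\bar V$ is called its {\em Lie image} and is denoted by a bar. The bracket
$\{x,y\}$ depends only on $\bar x$ and $y$.

For a graded Lie algebra $\fk$, the Poincar\'e--Birkhoff--Witt (PBW)
symmetrization $S(\fk)\cong U(\fk)$ gives a natural projection
$\pi:U(\fk)\to\fk$ which commutes with derivations. We use standard facts on
free Lie algebras, for which see \cite{R}.

\subsection{Sh Leibniz algebras and derived brackets}

A map $V^{\ot(m+1)}\to V$ is said to have {\em weight} $m$. A $j$-ary map
$g$ extends to a coderivation of the cofree dual-Leibniz coalgebra
$\bar TV=\bigoplus_{n\ge1}V^{\ot n}$:
$$
g^c(x_1,\dots,x_n)=\sum\pm(x_I,g(x_J,x_i),x_{i+1},\dots,x_n).
$$
The sum is over $i$ and over the splittings of $(1,\dots,i-1)$ into
increasing subsequences $I,J$ with $|J|=j-1$. The bracket
$(f,g):=fg^c-(-1)^{|f||g|}gf^c$ makes $\Hom(\bar TV,V)$ a graded Lie
algebra. An sh Leibniz structure on $sV$ is the same as an element
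$$
Q=Q_0+Q_1+\cdots\quad\text{of degree $1$ with}\quad(Q,Q)=0,
$$
where $Q_m$, of weight $m$, is the shift of $l_{m+1}$ (see \cite{AP} or
\cite[Section 4.1]{U1}). The graded symmetric maps form a Lie subalgebra, and
the sh Lie structures are the $Q$ which lie in it.

Put $N_n(x_1,\dots,x_n):=\{\dots\{x_1,x_2\},\dots,x_n\}$. For a series of
derivations we write
$$
\Phi\Big(\sum_m t^mD_m\Big):=\sum_mN_{m+1}\circ(D_m\ot1\ot\cdots\ot1).
$$
The higher derived brackets (\ref{intro}) correspond to $Q=\Phi(\delta_t)$.

\section{Main results}

Let $\fk$ be a graded Lie algebra and let $U=U(\fk)$. A {\em $\fk$-algebra}
is a graded algebra on which $\fk$ acts by derivations. We put
$$
\G_m(\fk):=\cP(m+1)\ot U^{\ot(m+1)},\qquad \G(\fk):=\prod_{m\ge0}\G_m(\fk).
$$
The element $f\ot u_1\ot\cdots\ot u_{m+1}$ acts on every $\fk$-algebra as
$f\circ(u_1\ot\cdots\ot u_{m+1})$. This action is faithful on the free
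algebra over a free $U$-module of infinite rank. We call the elements of
$\G(\fk)$ {\em universal operations}. They form a graded Lie algebra under
$(,)$, and $\Phi$ is an injective map $\fk[[t]]\to\G(\fk)$.

Fix $\delta_0\in\fk^1$ with $[\delta_0,\delta_0]=0$, and put
$d:=[\delta_0,-]$.

\begin{definition}
A universal sh Leibniz structure is an element $Q\in\G(\fk)$ of degree $1$
with $Q_0=\delta_0$ and $(Q,Q)=0$. Two of them are isomorphic if they are
conjugate by a coalgebra automorphism whose components are universal
operations of degree $0$ and whose linear part is a nonzero scalar.
\end{definition}

The condition on the linear part is automatic if $\fk^{<0}=0$, because the
units of $U(\fk^0)$ are scalars. Taking logarithms, we see that the
isomorphisms are the composites of the rescalings
$Q_m\mapsto\lambda^mQ_m$ and the maps $Q\mapsto e^{\ad p}Q$, where
$p\in\prod_{m\ge1}\G_m(\fk)$ has degree $0$.

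\begin{definition}
A deformation is a series $\delta_t\in\delta_0+t\fk^1[[t]]$ with
$[\delta_t,\delta_t]=0$. Two deformations are equivalent if
$\delta'_t=e^{\ad\theta}\delta_{\varphi(t)}$ for some
$\theta\in t\fk^0[[t]]$ and some $\varphi\in t\K[[t]]$ with
$\varphi'(0)\ne0$.
\end{definition}

\begin{theorem}\label{main}
The following statements hold in the Leibniz case and in the Lie case.

\noindent
(I) For each deformation $\delta_t$, the derived brackets $\Phi(\delta_t)$
form a universal sh Leibniz structure. The structures $\Phi(\delta_t)$ and
$\Phi(\delta'_t)$ are isomorphic if and only if $\delta_t$ and $\delta'_t$
are equivalent.

\noindent
(II) If $H^i(\fk,d)=0$ for $i<0$, then every universal sh Leibniz structure
is isomorphic to $\Phi(\delta_t)$ for some deformation $\delta_t$.
\end{theorem}

The first sentence of (I), and the ``if'' part for $\varphi(t)=t$, are
Uchino's results. Part (II) is proved in Section \ref{sec4} and part (I) in
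Section \ref{sec5}. The theorem is about formulas, and not about a single
algebra: on an algebra with zero bracket, all deformations have the same
derived brackets.

We first show that the hypothesis of (II) is needed.

\begin{proposition}\label{sharp}
Suppose that $\delta_0=0$ and that a nonzero deformation exists. Then the
conclusion of (II) holds if and only if $\fk^{<0}=0$.
\end{proposition}
\begin{proof}
One direction is (II). For the other, let $0\ne\iota\in\fk^{-j}$ with
$j\ge1$, and let $h$ be the leading coefficient of a nonzero deformation, so
that $h^2=0$ in $U$. Put
$$
Q:=\begin{cases}
N_{j+1}\circ(\iota h\ot h^{\ot j})&\text{if }[h,\iota]=0,\\
h\circ N_{2j}\circ(\iota h\ot\iota h\ot h^{\ot(2j-2)})
&\text{if }[h,\iota]\ne0.
\end{cases}
$$
This operation has degree $1$, and it is nonzero by PBW. It begins by
applying $h$ to every argument, and $hQ=0$. Hence $(Q,Q)=0$. Since
$\delta_0=0$, an isomorphism only rescales the lowest nonzero component of a
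structure, and $Q$ is not of the form $\Phi(t^mD)$.
\end{proof}

Next let $R$ be a complete Noetherian local $\K$-algebra with residue field
$\K$. Consider algebras with a deformation $\delta_R$ of $\delta_0$ over
$R$. They are the $\fk$-algebras for the Lie algebra $\fk$ generated in
degree $1$ by the continuous dual of $R$, with the coefficients of
$[\delta_R,\delta_R]$ as relations.

\begin{corollary}
Up to isomorphism, the universal sh Leibniz structures for deformations over
$R$ are the structures
$$
\Phi\big(u\cdot\gamma(\delta_R)\big),\qquad
u\in1+t\K[[t]],\quad \gamma:R\to\K[[t]]\ \text{a local homomorphism}.
$$
The pair $(u,\gamma)$ is unique up to an automorphism of $\K[[t]]$.
\end{corollary}
\begin{proof}
An element of $\delta_0+t\fk^1[[t]]$ is a continuous linear map
$\rho:R\to\K[[t]]$ lifting the augmentation. It is a deformation if and only
if the bilinear form $\rho(a)\rho(b)$ factors through the product of $R$,
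that is, $\rho(a)\rho(b)=\rho(1)\rho(ab)$. Put $u=\rho(1)$ and
$\gamma=\rho/u$. Since $\fk^{\le0}=0$, Theorem \ref{main} gives the result.
\end{proof}

\begin{example}
For $R=\K[[t]]$ the complete list is $\Phi(u(t)\delta_{f(t)})$ with
$f\in t\K[[t]]$. For $R=\K[[t_1,t_2]]$, different plane branches give
nonisomorphic constructions. For $R=\K[t]/(t^n)$ with $n\ge2$, the only
$\gamma$ is the augmentation, so every structure is isomorphic to one built
from $\delta_0$ alone. Isomorphisms only rescale $Q_1$ here, so the bracket
$\{\delta_1x,y\}$ has no universal completion. Thus in Uchino's theorem the
deformation must exist to all orders, whatever higher brackets are used.
\end{example}

The last consequence is proved at the end of Section \ref{sec4}.

\begin{corollary}\label{shlie}
Under the hypothesis of (II), a universal sh Lie structure is isomorphic to
the trivial structure $Q=\delta_0$. Hence $\Phi(\delta_t)$ is isomorphic to
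a universal sh Lie structure only if $\delta_t$ is gauge equivalent to
$\delta_0$.
\end{corollary}

\section{Proof of Theorem \ref{main} (II)}\label{sec4}

We translate the problem into the language of Nijenhuis operators, state the
key lemma, and deduce (II) from it.

\subsection{Iterated integrals}

Let $\fa$ be an abelian Lie algebra in degree $0$, possibly zero, and let
$V$ range over ungraded $\fa$-algebras. A {\em path} is an element of
$V[z]$, and $\int$ denotes the primitive vanishing at $z=0$. For
$f\in\G_{n-1}(\fa)$ we put
$$
\hat f(y_1,\dots,y_n)(z):=\int_{0<z_1<\cdots<z_{n-1}<z}
f\big(y_1(z_1),\dots,y_{n-1}(z_{n-1}),y_n(z)\big).
$$
If $y_i=z^{u_i-1}a_i$, this is $z^{u_1+\cdots+u_n-1}f(a_1,\dots,a_n)$ times
\begin{equation}\label{frac}
\frac1{u_1(u_1+u_2)\cdots(u_1+\cdots+u_{n-1})}.
\end{equation}
The $n!$ fractions obtained by permuting the $u_i$ are linearly independent,
as one sees from the iterated residues at $u_{\sigma(1)}=0$,
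$u_{\sigma(2)}=0$, and so on. By polarization, an identity between iterated
integrals therefore holds separately for each order of the times. In
particular $f$ is determined by $f[x]:=\hat f(x,\dots,x)$, and we identify
$f$ with this vector field on the space of paths $x$.

Let $\pa_\xi$ be the derivative with respect to $x$ in the direction $\xi$.
Decomposing a product of simplices into simplices gives
$(fg^c)[x]=\pa_{g[x]}f[x]$.

An {\em operator} of weight $m$ is a linear map on paths, depending on $x$,
of the form
$$
M\xi=\sum_{i=1}^{m+1}\hat f_i(x,\dots,x,\xi,x,\dots,x),\qquad
f_i\in\G_m(\fa),
$$
with $\xi$ in the $i$-th place. Operators can be composed, and weights add.
If $D$ is a derivation commuting with $\fa$, we let $M(D)$ be the sum of the
operations $f_i$ with $D$ applied to the $i$-th argument. Thus
$M(D)[x]=M(Dx)$. For operators $M,N$ and a vector field $p$, define
\begin{align*}
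\la M,N\ra(\xi,\eta)&:=(\pa_{M\xi}N)\eta-(\pa_{N\eta}M)\xi
-M(\pa_\xi N)\eta+N(\pa_\eta M)\xi,\\
\FN{M,N}&:=\la M,N\ra+\la N,M\ra,\\
(L_pM)\xi&:=(\pa_pM)\xi+M\pa_\xi p-\pa_{M\xi}p.
\end{align*}
Then $\la N,M\ra(\xi,\eta)=-\la M,N\ra(\eta,\xi)$. The expression
$\la M,M\ra$ is the Nijenhuis torsion, $\FN{,}$ is the
Fr\"olicher--Nijenhuis bracket and $L_p$ is the Lie derivative. From
$D(N\eta)=(\pa_{Dx}N)\eta+ND\eta$ and $Dp=\pa_{Dx}p$ we obtain
\begin{align}
(M(D),N(D'))[x]&=MN\,DD'x-NM\,D'Dx-\la M,N\ra(Dx,D'x),\label{br1}\\
(M(D),p)&=(L_pM)(D).\label{br2}
\end{align}
These are identities between universal operations, so they hold for graded
derivations with the Koszul signs.

Now define
$$
\R\xi:=\{\textstyle\int\xi,x\},\qquad\text{so that}\qquad
\R^m(D)=\Phi(t^mD).
$$
With $X=\int\xi$ and $Y=\int\eta$ we have
$$
\la\R,\R\ra(\xi,\eta)=\{Y,\{X,x\}\}-\{X,\{Y,x\}\}
+\{\textstyle\int(\{X,\eta\}-\{Y,\xi\}),x\}=0,
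$$
because the last integral has Lie image $[\bar X,\bar Y]$. For commuting
operators $A$ and $B$, the product rule gives
\begin{align*}
\la A,BN\ra(\xi,\eta)&=\la A,B\ra(\xi,N\eta)+B\la A,N\ra(\xi,\eta),\\
(L_{Bp}A)\xi&=B(L_pA)\xi-\la A,B\ra(\xi,p).
\end{align*}
By induction $\la\R^i,\R^j\ra=0$, and then
\begin{equation}\label{lin}
\FN{\R^k,\R N}=\R\FN{\R^k,N},\qquad L_{\R p}\R^k=\R\,L_p\R^k.
\end{equation}
Formula (\ref{br1}) with $\fa=0$ now says that {\em $\Phi$ is a Lie algebra
homomorphism}. This recovers \cite[Lemma 4.2]{U1} and the first sentence of
Theorem \ref{main}.

\subsection{The key lemma}

\begin{lemma}\label{key}
Let $k\ge1$ and $A=\R^k$. Let $M$ and $N$ be operators of weights $k$ and
$m\ge0$.

\noindent
(I) If $\la M,M\ra=0$, then $M\in\K A$.

\noindent
(II) If $AN=NA$, then $N\in\K\R^m$.

\noindent
(III) If $\FN{A,N}=0$, then $N\in L_pA+\K\R^m$ for some
$p\in\G_{m-k}(\fa)$, where $p=0$ if $m<k$.
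\end{lemma}

The proof is given in Section \ref{sec6}. We next allow the derivations not
to commute.

\begin{lemma}\label{rigid}
Let $H$ be a graded Lie algebra with $H^{<0}=0$, and let $m>k\ge1$.

\noindent
(a) If $f\in\G_k(H)$ has degree $1$ and $(f,f)=0$, then $f=\Phi(t^kh)$ with
$h\in H^1$ and $[h,h]=0$.

\noindent
(b) Suppose moreover that $f\ne0$. If $g\in\G_m(H)$ has degree $1$ and
$(f,g)\in\im\Phi$, then $g\in(f,p)+\im\Phi$ for some $p\in\G_{m-k}(H)$ of
degree $0$.
\end{lemma}
\begin{proof}
Filter $\G(H)$ by the total PBW degree, which we call the {\em order}. The
associated graded Lie algebra is $\G(H_{ab})$, where $H_{ab}$ is $H$ with
zero bracket. The image of $\Phi$ has order $1$, and nonzero elements of
degree $1$ have order at least $1$. Put $\fa=H^0_{ab}$ and choose a basis
$h_\alpha$ of $H^1$. The degree $0$ part of $\G(H_{ab})$ is $\G(\fa)$, and
each element of degree $1$ is uniquely a sum $\sum M_\alpha(h_\alpha)$.

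(a) The top order part $\sum M_\alpha(h_\alpha)$ of $f$ has zero bracket
with itself. In (\ref{br1}), the terms in which $h_\alpha$ acts on two
different arguments give $\la M_\alpha,M_\alpha\ra=0$. By Lemma \ref{key}
(I), $M_\alpha\in\K\R^k$. So $f$ has order at most $1$ and equals
$\Phi(t^kh)$. Since $\Phi$ is an injective homomorphism, $[h,h]=0$.

(b) Take $h_1=h$. Let $g$ have order $r\ge1$ and top order part
$\sum M_\alpha(h_\alpha)$. The part of $(f,g)$ of order $r+1$ vanishes. The
terms with $h_1$ on two arguments give $\FN{\R^k,M_1}=0$. For $\alpha\ne1$,
the terms with $h_1h_\alpha$ on one argument give
$\R^kM_\alpha=M_\alpha\R^k$. By Lemma \ref{key} (II), (III) and (\ref{br2}),
the top order part of $g$ is $(f,p)+\Phi(t^mh')$ in $\G(H_{ab})$. We may
take $p$ homogeneous of order $r-1$, and $h'=0$ unless $r=1$. Lift $p$ to
$\G(H)$ and subtract $(f,p)+\Phi(t^mh')$ from $g$. The order drops, and the
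hypothesis is preserved because $(f,(f,p))=0$. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (II)]
Put $H=H(\fk,d)$. Since $\delta_0$ is a derivation of the bracket, the
differential $(\delta_0,-)$ of $\G(\fk)$ is the one induced by $d$ on the
factors $U$, and we call it $d$ as well. By PBW and the K\"unneth formula,
its cohomology is the graded Lie algebra $\G(H)$. Also by PBW,
$\Phi(t^m\fk)$ has a $d$-stable complement in $\G_m(\fk)$. Let $Q$ be a
universal sh Leibniz structure.

{\em Step 1.} Suppose that $Q_i=0$ for $0<i<k$, which holds for $k=1$.
The equation $(Q,Q)=0$ in weights $k$ and $2k$ shows that $dQ_k=0$ and that
$(Q_k,Q_k)$ is exact. For $q$ of weight $k$ and degree $0$, the isomorphism
$e^{\ad q}$ replaces $Q_k$ by $Q_k-dq$ and does not change lower weights.
If $Q_k$ is exact, we remove it and increase $k$. If this never stops, the
product of the isomorphisms converges and $Q$ is isomorphic to $\delta_0$.
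Otherwise Lemma \ref{rigid} (a) allows us to assume that
$Q_k=\Phi(t^k\delta_k)$, where $\delta_k$ is a cocycle with nonzero class.

{\em Step 2.} Let $m>k$ and suppose that $Q_i\in\im\Phi$ for $i<m$. Let $g$
be the component of $Q_m$ in the complement of $\im\Phi$. The equation in
weight $m$ gives $dQ_m\in\im\Phi$, so $dg=0$. The equation in weight $m+k$ is
$$
dQ_{m+k}+(Q_k,Q_m)+\frac12\sum_{k<i<m}(Q_i,Q_{m+k-i})=0,
$$
so $(Q_k,g)\in\im d+\im\Phi$. By Lemma \ref{rigid} (b), applied to the
classes of $Q_k$ and $g$,
$$
g\in(Q_k,p)+dq+\im\Phi,
$$
where $p$ and $q$ have degree $0$ and weights $m-k$ and $m$, and $dp=0$.
The element $(p+q,Q)$ has weight at least $m$, and its component of weight
$m$ is $-(Q_k,p)-dq$. Hence $e^{\ad(p+q)}$ leaves the $Q_i$ with $i<m$
unchanged and moves $Q_m$ into $\im\Phi$.

Since $m-k\to\infty$, the product of these isomorphisms converges. In the
limit $Q=\Phi(\delta_t)$, and $[\delta_t,\delta_t]=0$ because $\Phi$ is an
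injective homomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shlie}]
If $Q$ is symmetric and $Q_k$ is exact, then by averaging we can choose $q$
symmetric in Step 1, and $Q$ remains symmetric. The process cannot stop,
because $\Phi(t^kh)$ is not symmetric for $k\ge1$ and $h\ne0$. The second
assertion follows from Theorem \ref{main} (I).
\end{proof}

\section{Deformation theory}\label{sec5}

Here we finish the proof of Theorem \ref{main} (I).

Suppose first that the deformations are equivalent. The gauge transformation
$e^{\ad\theta}$ is realized by $e^{\ad\Phi(\theta)}$, and the substitution
$t\mapsto\lambda t$ by a rescaling. We have $N_{j+1}[x]=\R^jx$ and
$L_x\R^i=i\R^i$. So (\ref{br2}) and (\ref{lin}) give
$$
(\Phi(\delta),N_{j+1})=\Phi\Big(t^{j+1}\frac{d\delta}{dt}\Big)
\qquad(\delta\in\fk[[t]],\ j\ge1).
$$
Every substitution tangent to the identity is the exponential of a vector
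field $\sum_{j\ge1}c_jt^{j+1}d/dt$, so it too is realized by an isomorphism.

For the converse we recover the deformation from its brackets.

\begin{lemma}\label{psi}
There is a homomorphism $\Psi$ from $\G(\fk)$ to the graded Lie algebra of
linear maps of $U[[t]]$, of the form
$$
\Psi(f)=\chi(f)\,t^m-c(f)\,t^{m+1}\frac d{dt}\qquad
(f\in\G_m(\fk),\ \chi(f)\in U,\ c(f)\in\K),
$$
such that $\Psi\Phi(\delta)$ is left multiplication by $\delta$.
\end{lemma}
\begin{proof}
Consider the Lie algebra of strictly upper triangular matrices indexed by
$0,1,2,\dots$ with finitely many nonzero entries, where the entries of row
$0$ lie in $U$ and the others lie in $\K$. Let $\fk$ act on row $0$ by left
multiplication and on the other rows by zero. This is a $\fk$-algebra. For
$0<i_0<i_1<\cdots$, define $\chi(f)$ and $c(f)$ by
\begin{align*}
f(ue_{0i_0},e_{i_0i_1},\dots,e_{i_{m-1}i_m})&=\chi(f)u\,e_{0i_m},\\
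f(e_{i_0i_1},\dots,e_{i_mi_{m+1}})&=c(f)\,e_{i_0i_{m+1}}.
\end{align*}
A universal operation vanishes on a subsequence of such a chain unless the
subsequence is consecutive. Hence
$$
\chi(fg^c)=\chi(f)\chi(g)+m\,\chi(f)c(g),\qquad c(fg^c)=(m+1)c(f)c(g).
$$
These formulas imply that $\Psi$ preserves brackets. Finally,
$\chi(\Phi(t^mD))=D$ and $c(\Phi(t^mD))=0$.
\end{proof}

Let $\Phi(\delta'_t)$ be isomorphic to $\Phi(\delta_t)$. After a rescaling,
$\Phi(\delta'_t)=e^{\ad p}\Phi(\delta_t)$. The map $e^{\Psi(p)}$ is a
substitution $t\mapsto\varphi(t)$ followed by left multiplication by an
element $1+a$ with $a\in tU^0[[t]]$. With $\delta=\delta_{\varphi(t)}$ and
$\delta'=\delta'_t$, Lemma \ref{psi} gives
\begin{equation}\label{conj}
(1+a)\delta=\delta'(1+a).
\end{equation}
It remains to pass from conjugacy in $U$ to gauge equivalence in $\fk$. This
is the retraction argument of Campos, Petersen, Robert-Nicoud and Wierstra
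\cite[Section 1]{CPRW}, which is short in our case.

Equation (\ref{conj}) reads $\delta'-\delta=[a,\delta]-(\delta'-\delta)a$.
Put $b=\pi(a)$, and suppose that $b$ and $\delta'-\delta$ are divisible by
$t^j$, as they are for $j=1$. Applying $\pi$, we get
$\delta'\equiv\delta+[b,\delta]$ modulo $t^{j+1}$. Replace $\delta$ by
$e^{\ad b}\delta$ and $1+a$ by $(1+a)e^{-b}$, which is congruent to $1+a-b$
modulo $t^{j+1}$. Then (\ref{conj}) still holds, and the new $\pi(a)$ and
$\delta'-\delta$ are divisible by $t^{j+1}$. The product of these gauge
transformations converges and carries $\delta$ to $\delta'$. This proves
Theorem \ref{main} (I). \qed

\section{Proof of Lemma \ref{key}}\label{sec6}

\subsection{Words}

We write $y_1y_2\cdots y_n$ for $\{y_1,\{y_2,\dots,y_n\}\dots\}$. In the
Leibniz case these words form a basis of $\cP(n)$. In the Lie case the words
with a prescribed last letter form a basis. An expression substituted for the
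last letter of a word is simply appended. An expression substituted for
another letter is replaced by its Lie image, expanded by
$[y,y']=yy'-y'y$. The expansion of a nonzero multilinear Lie polynomial
contains a word beginning with any prescribed letter.

All our expressions are thus combinations of words in the letters
$x,\xi,\eta$. Each word carries a time order on its letters and a coefficient
in $S(\fa)^{\ot n}$. We use {\em first} and {\em last} for position, and
{\em earliest} and {\em latest} for time. We regard the coefficient as a
polynomial in variables $\mu_i\in\fa^*$, the {\em charges} of the letters.
An operator is {\em local} if its argument is always the latest letter.

Multiply each coefficient by the fraction (\ref{frac}) belonging to its time
order, and sum over the time orders of a given word. We get a rational
function of the {\em frequencies} $\bu_i=(u_i,\mu_i)$ of the letters, which
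we call the {\em mould} of the word, after \'Ecalle \cite{E}. Moulds determine
the expression. They are polynomial in the charges and homogeneous of degree
$1-n$ in the $u_i$. Their poles are simple and lie on the hyperplanes
$\sum_{i\in S}u_i=0$, where $S$ is a {\em proper} subset of the letters.
Under substitution moulds multiply, and the frequency of the replaced letter
is the sum of the substituted frequencies.

For a word $x^me$ let $\bv_i$, with first component $v_i$, be the sum of the
frequencies of the last $i+1$ letters. The $\bv_0,\dots,\bv_m$ are
independent variables. Put $\cL e:=-\{x,\int e\}$. The mould of $\cL^m$ is
$(-1)^m/(v_0\cdots v_{m-1})$, and $\cL=\R$ in the Lie case.

\subsection{Proof of (I)}

We consider operators $B$ and $C(\xi)$ whose words end with their argument
$e$. Before $e$, the operator $B$ has $k$ letters $x$, while $C(\xi)$ has
$k-1$ letters $x$ and one letter $\xi$. They act on paths in any module over
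$\bar V\rtimes\fa$. Since moulds multiply, a product of two nonzero operators
of this kind is nonzero. Put $Z=\bar M$ and
$\omega=(\pa_\xi Z)\eta-(\pa_\eta Z)\xi$. We will use the equations
\begin{gather}
\pa_{Z\xi}B-C(\xi)B=B\,\pa_\xi B-B\,C(\xi),\label{E1}\\
(\pa_{Z\xi}C)(\eta)-(\pa_{Z\eta}C)(\xi)-C(\omega)
=C(\xi)C(\eta)-C(\eta)C(\xi).\label{E2}
\end{gather}
They follow from $\la M,M\ra=0$ in three ways.
\begin{itemize}
\item[(i)] In the Leibniz case, write $M\xi=B\xi+C(\xi)x$ according to the
last letter. The words of $\la M,M\ra(\xi,\eta)$ ending with $\eta$ give
(\ref{E1}). If $B=0$, the words ending with $x$ give (\ref{E2}).
\item[(ii)] In the Lie case, write every term with its latest letter last,
and do the same. We get the same equations, with $B$ and $C$ local.
\item[(iii)] In the Lie case, put $B=M$ and $C(\xi)e=(\pa_eM)\xi$. Then
(\ref{E1}) is the equation $\la M,M\ra=0$ itself.
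\end{itemize}

\begin{claim}\label{factor}
Suppose that (\ref{E1}) holds with $Z\ne0$ and $B\ne0$.

\noindent
(a) The operators $B$ and $C$ are not both local.

\noindent
(b) If $Z=\R Z'$ for some operator $Z'$, then $B\in\K\cL^k$.
\end{claim}
\begin{proof}
The words on the right of (\ref{E1}) begin with $x^k$. Therefore
\begin{equation}\label{front}
\pa_{Z\xi}B=C(\xi)B\quad\text{on the words }x^j\xi x^{2k-1-j}e,\ 0\le j<k,
\end{equation}
and these are all the words of $C(\xi)B$. Compare degrees in the charge $\nu$
of $e$. By (\ref{front}), $C$ does not depend on $\nu$. If $B$ has degree $r$
in $\nu$, then $B\,\pa_\xi B$ has degree $2r$, and the other terms of
(\ref{E1}) have degree at most $r$. So $B$ does not depend on $\nu$ either.

Assume now that $B$ and $C$ are local (case (a)), or that $Z=\R Z'$ (case
(b)). In case (a) the moulds of $B$ and $C$ do not involve the frequency of
$e$ at all. We show by induction on $j$ that the mould $b$ of $B$ has the
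form
$$
\text{(a)}\ \ b=\gamma_1(\bu_1)\cdots\gamma_j(\bu_j)\,b_j,\qquad
\text{(b)}\ \ b=\gamma_k(\bv_k)\cdots\gamma_{k-j+1}(\bv_{k-j+1})\,b_j,
$$
where all factors are rational and $b_j$ does not involve the first $j$
letters. Assume this for some $j<k$, and consider the word
$x^j\xi x^{2k-1-j}e$. Let $\bp$ be the sum of the frequencies in the
positions $j+1,\dots,j+k$, let $\bc$ be the next frequency, and let $\bq$ be
the list of the remaining ones, with sum $|\bq|$.

In $\pa_{Z\xi}B$ this word arises by substituting $Z\xi$ for the $l$-th
letter of $B$, with $l\le j+1$. The term $l=j+1$ contains the factor
$b_j(\bc+\bp,\bq)$. The terms $l\le j$, and the term $C(\xi)B$, contain the
factor $b_j(\bc,\bq)$. So (\ref{front}) becomes
$$
\alpha\,b_j(\bc+\bp,\bq)=\beta\,b_j(\bc,\bq).
$$
Here $\alpha$ is a product of factors $\gamma_i$ and of the mould of
$\xi x^k$ in the expansion of $Z\xi$, so $\alpha\ne0$. The function $\beta$
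is made of factors $\gamma_i$, of the mould of $C$, and of moulds of $Z$
evaluated within the first $j+k$ positions.

In case (a), $\alpha$ and $\beta$ do not depend on $\bq$, and hence
$b_j=\gamma(\bc)b_{j+1}(\bq)$. In case (b), $Z\xi=[\int Z'\xi,x]$, so the
mould of $\xi x^k$ does not depend on its last frequency $\bc$. Then $\alpha$
and $\beta$ depend on $(\bc,\bq)$ only through $\bc+|\bq|$, and hence
$b_j=\gamma(\bc+|\bq|)b_{j+1}(\bq)$. This completes the induction.

(a) We have $b=\prod_i\gamma_i(\bu_i)$. Take the abelian Lie algebra $\K y$,
on which $\fa$ acts by a character $\mu$, and take $x=\xi=z^{u-1}y$. Then
$Z\xi=0$, and $B$ and $C(\xi)$ are multiplications by elements of $\K[y,z]$.
So (\ref{E1}) gives $kB^2=0$. But $B=\prod_i\gamma_i(u,\mu)\,y^kz^{ku}$ is
nonzero for general $(u,\mu)$, a contradiction.

(b) We have $b=\prod_{i=0}^k\gamma_i(\bv_i)$. By homogeneity, $\gamma_i$ is a
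power $v_i^{a_i}$ times a function of the charge in $\bv_i$. These functions
are polynomials, and they are constant because $b$ does not depend on $\nu$.
The description of the poles gives $a_k\ge0$ and $a_i\ge-1$. Since
$\sum a_i=-k$, we get $a_k=0$ and $a_i=-1$ for $i<k$.
\end{proof}

\begin{claim}\label{lazard}
If (\ref{E2}) holds, then $C(\xi)$ does not depend on the charge of $e$, and
$C(\xi)e$ involves only the monomial $\overline{x^{k-1}\xi}\,e$.
\end{claim}
\begin{proof}
The two products on the right of (\ref{E2}) have no word in common. If $C$
has degree $r$ in the charge of $e$, the right side has degree $2r$ and the
left side has degree at most $r$. So $r=0$.

By Lazard elimination, the associative polynomials linear in $\xi$ have the
basis $x^r\,\overline{x^i\xi}$. Those linear in both $\xi$ and $\eta$ have
the basis $x^r\,\overline{x^i\xi}\;\overline{x^j\eta}$,
$x^r\,\overline{x^j\eta}\;\overline{x^i\xi}$. Here the letters $x$ are
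distinguished by their frequencies. Call $r$ the prefix length. Moving a
letter $x$ to the left across a Lie factor produces only corrections with a
shorter prefix. Let $r$ be the largest prefix length in $C$. The left side of
(\ref{E2}) is obtained by substituting Lie elements in $C$, so its prefix
lengths are at most $r$. On the right side, the mould of
$x^{2r}\,\overline{x^{k-1-r}\xi}\;\overline{x^{k-1-r}\eta}$ is a product of
two nonzero moulds of $C$. Hence $r=0$.
\end{proof}

{\em The Lie case.} Let $M\ne0$. In the decomposition (ii), Claim
\ref{factor} (a) gives $B=0$. By Claim \ref{lazard} the local operator
$C(\xi)$ is the bracket with an iterated integral, so $M=\R Z'$. Now Claim
\ref{factor} (b), applied to (iii), gives $M\in\K\R^k$.

{\em The Leibniz case.} We use (i). By the Lie case we may assume that $Z=0$
or $Z=\bar A$.

Let $Z=0$. The words with $\xi$ among the first $k$ letters in (\ref{E1})
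give $C(\xi)B=0$. If $B\ne0$, then $C=0$ and $Z=\bar B\ne0$, which is absurd.
So $B=0$. Then (\ref{E2}) gives $C(\xi)C(\eta)=0$, and $M=0$.

Let $Z=\bar A$, and suppose that $B\ne0$. By Claim \ref{factor} (b),
$B=\lambda\cL^k$ with $\lambda\ne0$. By (iii), equation (\ref{E1}) also holds
for the pair $(\cL^k,T)$, where $T(\xi)e=(\pa_e\bar A)\xi$. Comparing the two
equations, we find
$$
(T-C)(\xi)\,\cL^k=\cL^k\big((\lambda-1)\pa_\xi\cL^k+(T-C)(\xi)\big).
$$
The two sides have no word in common, so $C=T$ and $\lambda=1$. But then
$Z\xi=\bar A\xi+(\pa_x\bar A)\xi=(k+1)\bar A\xi$, a contradiction.

Thus $B=0$, and by Claim \ref{lazard} the expression $M\xi$ involves only the
monomial $\overline{x^{k-1}\xi}\,x$. The Lie image of this monomial is the
basis word $-x\,x^{k-1}\xi$, so an operator of this form is determined by its
Lie image. As $A$ has this form, $M=A$. \qed

\subsection{Proof of (II)}

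In the Lie case, write the mould of $N$ as that of $\R^m$ times a rational
function $n(\bv_0,\dots,\bv_m)$. The equation $AN=NA$ says that
$n(\bv_0,\dots,\bv_m)=n(\bv_k,\dots,\bv_{k+m})$, so $n$ is constant.

In the Leibniz case we may therefore assume that $\bar N=0$. Then $\R N=0$,
so $N\R^k=0$. But right multiplication by $\R$ is injective. Indeed, if the
word $u\xi w$ occurs in an operator $N$ with $u$ as short as possible, then
$u\xi xw$ occurs in $N\R$. Hence $N=0$. \qed

\subsection{Proof of (III)}

Let $\tau_j(\xi)$ be the Lie image of $\int\R^{j-1}\xi$, and put
$\tau=\tau_k$, so that $A\xi=\tau(\xi)x$. The integrand of $\tau_j(\xi)$ is
$[\dots[\xi,y_2],\dots,y_j]$, where $y_2,\dots,y_j$ are letters $x$ and the
times of $\xi,y_2,\dots,y_j$ increase. Consequently:
\begin{itemize}
\item[$(*)$] In each word of $\tau_j(\xi)$, the times decrease from the first
letter to $\xi$. The only word beginning with $\xi$ is $\xi y_2\cdots y_j$,
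and it has coefficient $1$.
\end{itemize}
We denote the argument of a local operator by $a$ and its charge by $\nu$.
The words of a local operator have the form $u\,a\,w$; in the Lie case we
take $w$ empty. From now on the letter $a$ is ignored when times are compared
or letters are counted. A local operator is {\em inner} if it has the form
$a\mapsto\{\ell,a\}$ for an iterated integral $\ell$. For a local operator
$\psi$ put
$$
\nabla_\xi\psi:=\pa_{A\xi}\psi+\psi\,\tau(\xi)-\tau(\xi)\,\psi.
$$
On a word, $\nabla_\xi$ acts by inserting a word of $\tau(\xi)$ in one of two
ways.
\begin{itemize}
\item[(1)] Just before a letter $x$ (sign $+$), or just after a letter $x$
which is not the last letter (sign $-$). The inserted letters are earlier
than this $x$.
\item[(2)] At the beginning (sign $-$), just before $a$ (sign $+$), or just
after $a$ if $w$ is nonempty (sign $-$). There is no restriction on the
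times.
\end{itemize}
Except for the insertion at the beginning, the inserted charges are added, in
the coefficient, to the charge of the letter $x$ or $a$ concerned.

Now let $\omega=(\pa_\xi A)\eta-(\pa_\eta A)\xi$. The equation
$\la A,A\ra=0$ gives $[\pa_{A\xi},\pa_{A\eta}]=\pa_{A\omega}$, and also
(\ref{E2}) for $C=\tau$. Hence $[\nabla_\xi,\nabla_\eta]=\nabla_\omega$, and
every $\phi(\xi)=\nabla_\xi\psi$ satisfies
\begin{equation}\label{coc}
\nabla_\xi\phi(\eta)=\nabla_\eta\phi(\xi)+\phi(\omega).
\end{equation}

The {\em segment} of a word $uaw$ is $w$ if $w$ is nonempty, and $u$
otherwise. We call the word {\em headed} if its segment has more than $k$
letters and begins with $\xi y_2\cdots y_k$, where the $y_i$ are letters $x$
and $\xi,y_2,\dots,y_k$ are the $k$ latest letters in increasing order. These
$k$ letters form the {\em head}; we also write $y_1=\xi$. Let $\rho$ be the
map which keeps the headed words and deletes their heads. Its values depend
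polynomially on the charges $\mu_1,\dots,\mu_k$ of the head. Let $\rho_0$ be
its value when these charges are zero.

In an insertion of type (1), there are $k$ letters later than $\xi$, so the
result is not headed. By $(*)$, if the words of $\psi$ have nonempty
segments, then
\begin{equation}\label{homotopy}
\rho_0(\nabla_\xi\psi)=-\psi.
\end{equation}
The same holds for $\rho$, up to a shift of $\nu$ by $\mu_1+\cdots+\mu_k$ in
the words with $w$ nonempty. Here $\psi$ may contain the letter $\eta$.

\begin{claim}\label{exact}
Let $\phi(\xi)$ be a local operator with $m\ge1$ letters, linear in $\xi$,
which satisfies (\ref{coc}). Then $\phi(\xi)-\nabla_\xi\psi$ is inner for
some local operator $\psi$ of weight $m-k$, where $\psi=0$ if $m<k$.
\end{claim}
\begin{proof}
Apply $\rho$ to (\ref{coc}). The left side gives $-\phi(\eta)$, up to the
shift just mentioned. We determine which words $W$ of $\phi(\xi)$ contribute
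to the right side.

Consider $\phi(\omega)$. In $(\pa_\eta A)\xi$ there are $k$ letters later
than $\xi$, so this term does not contribute. A word of $(\pa_\xi A)\eta$ can
contribute only as the block $\xi y_2\cdots y_k\eta$ at the beginning of the
segment. It is not substituted for the last letter, since the words of
$\tau(\eta)x$ do not end with $\eta$. So it comes from a word of
$\tau_{k+1}(\eta)$, and $(*)$ forces $k=1$. The block is then $-\xi\eta$, and
it has the same effect as an insertion of type (1) just after $y_1=\xi$. We
count it as such.

It remains to consider insertions of $\tau(\eta)$ in $W$. Suppose that the
inserted letters lie outside the head. Then either $W$ is headed, or its
segment is exactly $\xi y_2\cdots y_k$. In the second case the insertion is
at the end of the segment, which requires $w$ to be empty. So $m=k$ and
$W=\xi y_2\cdots y_k\,a$.

Suppose that the inserted letters meet the head. They begin with
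$y_i\cdots y_k$ for some $i\ge2$, and $(*)$ forces $i=k$. As $y_k$ is the
latest letter, the insertion has type (2). It is not at the beginning of the
segment, so it is just before $a$, with $w$ empty. So $m=k-1$ and
$W=\xi y_2\cdots y_{k-1}\,a$.

We now distinguish four cases. In the two exceptional ones, $\kappa$ denotes
the coefficient of the exceptional word $W$ in $\phi$, and $\beta$ denotes
the total charge of the letters of $\phi(\eta)$.

{\em Case $m>k$.} Only headed words contribute, so $\rho(\phi)=0$ implies
$\phi=0$. By (\ref{homotopy}) we may subtract $\nabla\psi$ with
$\psi=-\rho_0(\phi)$ and assume that $\rho_0(\phi)=0$. Apply to (\ref{coc})
first $\rho$, and then $\rho_0$ with respect to $\eta$. The left side gives
zero. On the right side, $\tau(\eta)$ must be inserted between $y_k$ and the
next letter of the segment of $W$, and it must be later than that next
letter. So the insertion is the one of type (1) just after $y_k$. The
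inserted charges are zero, and the right side gives $-\rho(\phi)$. Hence
$\rho(\phi)=0$ and $\phi=0$.

{\em Case $m=k$.} There are no headed words in $\phi$, and we get
$$
-\phi(\eta)=\big(\kappa(\mu_1,\dots,\mu_k;\nu+\beta)
-\kappa(\mu_1,\dots,\mu_k+\beta;\nu)\big)\tau(\eta).
$$
Setting the $\mu_i$ equal to zero, we see that
$\phi(\eta)=G(\beta,\nu)\tau(\eta)$ for a polynomial $G$. So
$\kappa=G(\mu,\nu)$ with $\mu=\sum\mu_i$, and
$-G(\beta,\nu)=G(\mu,\nu+\beta)-G(\mu+\beta,\nu)$. For $\nu=0$ this gives
$G(\mu,\beta)=g(\mu+\beta)-g(\beta)$, where $g=G(-,0)\in S(\fa)$. Thus
$\phi=\nabla g$.

{\em Case $m=k-1$.} The part of $\tau_k(\eta)$ beginning with its latest
letter is $-y_k\tau_{k-1}(\eta)$. So
$\phi(\eta)=\kappa(\mu_1,\dots,\mu_{k-1};\nu+\mu_k+\beta)\,\tau_{k-1}(\eta)$.
The left side does not involve $\mu_k$. Hence $\kappa$ does not depend on its
last argument, and $\phi$ is inner.

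{\em Case $m<k-1$.} Nothing contributes, and $\phi=0$.
\end{proof}

We prove (III) by induction on $m$, in the Leibniz and Lie cases together.
The hypothesis says that
\begin{equation}\label{FN}
(\pa_{A\xi}N)\eta+(\pa_{N\xi}A)\eta-A(\pa_\xi N)\eta-N(\pa_\xi A)\eta
\quad\text{is symmetric in }\xi,\eta.
\end{equation}
Let $m=0$, so that $N=g\in S(\fa)$. Then the expression in (\ref{FN}) is
$(\pa_\xi A)\eta$ multiplied by $g(\mu)-g(\mu')$, where $\mu$ is the charge of
$\xi$ and $\mu'$ is the total charge. Its earliest letter is always $\eta$,
so it can be symmetric only if it vanishes. Hence $g$ is constant.

Let $m\ge1$. Write $N\xi=\Lambda\xi+\Gamma(\xi)x$ with $\Lambda$ and
$\Gamma(\xi)$ local, according to the latest letter. In the
antisymmetrization of (\ref{FN}), the terms with $\eta$ latest give
$\nabla_\xi\Lambda=0$. So $\Lambda=0$ by (\ref{homotopy}). The terms with $x$
latest then say that
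$$
\nabla_\xi\Gamma(\eta)-\nabla_\eta\Gamma(\xi)-\Gamma(\omega)
\quad\text{is inner},
$$
since the remaining terms, such as $(\pa_{N\xi}\tau)(\eta)$ and
$\tau((\pa_\xi N)\eta)$, are inner.

The local operators with $w$ empty are iterated integrals with values in
$U(\bar V\rtimes\fa)$. Apply the PBW projection $\pi$ to them, and extend
$\pi$ by zero to the words with $w$ nonempty. On local operators with at
least one letter, this is a projection onto the inner ones. It commutes with
$\nabla$ and with the substitution of $\omega$. Therefore $(1-\pi)\Gamma$
satisfies (\ref{coc}), and by Claim \ref{exact} the operator
$\Gamma(\xi)-\nabla_\xi\psi$ is inner for some $\psi$.

For the vector field $p=\psi x$, the definition of $L_p$ gives
$$
(L_pA)\xi=\big((\pa_p\tau)(\xi)+\tau(\pa_\xi p)-\nabla_\xi\psi\big)x.
$$
So $(N+L_pA)\xi$ is an inner operator applied to $x$. In other words,
$$
N+L_pA=\R N'
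$$
with $N'$ of weight $m-1$. We have $\FN{A,L_pA}=0$. Indeed, by (\ref{br1})
and (\ref{br2}) this is the identity $(A(h),(A(h),p))=0$ for an odd
square-zero derivation $h$ commuting with $\fa$. By (\ref{lin}),
$\R\FN{A,N'}=0$, so the Lie image of $\FN{A,N'}$ vanishes. By induction, $N'$
has the same Lie image as $L_qA+c\R^{m-1}$ for some $q$ and some $c\in\K$.
Since $\R N'$ depends only on this Lie image, (\ref{lin}) gives
$$
N=L_{\R q-p}A+c\R^m.
$$
This proves (III), and with it Lemma \ref{key} and Theorem \ref{main}. \qed

\end{document}
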